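\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\title{The Least Fine-Tuned Quark Mass Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when given quark masses and mixings can come from natural Hermitian mass matrices, for any number of generations. The least fine-tuning over all weak bases is fixed, up to a constant independent of the data, by the eigenvalues of the matrix geometric mean of the up and down mass matrices. One explicit basis attains it. This leads to necessary and sufficient conditions on the minors of the CKM matrix, which are preserved by perturbative renormalization group evolution. For three generations we also find the conditions for the exceptional solutions that exist only for particular signs of the masses.
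\end{abstract}

\section{Introduction}

Attempts to read the origin of flavor from the quark mass matrices have a long history~\cite{GST,Fritzsch}. They share one obstacle: the masses and the CKM matrix fix these matrices only up to a change of weak basis. Peccei and Wang~\cite{PW} proposed to reduce this freedom by keeping only \emph{natural} Hermitian matrices, whose small eigenvalues do not arise from cancellations. Expanding in the Cabibbo angle, they found which orders of magnitude of the up and down rotation angles are natural for the three observed generations, and used the result to search for GUT patterns. Related conditions appear in Refs.~\cite{HR,Rasin}, and in later texture studies such as Refs.~\cite{CKW,VZ}. The sharpest general result known to us is that of Marzocca and Romanino~\cite{MR}, who characterized the individual matrices whose eigenvalues are stable under changes of their elements (see also Ref.~\cite{DR}). Recently, sensitivities have also been sampled numerically over weak bases~\cite{GM}.

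These works test given matrices, or treat the observed data. To our knowledge they leave three questions open. For which masses and mixings can both matrices be natural in the same basis? How small can the tuning be made? Which basis achieves this? We answer these questions for any number of generations, with no expansion in masses or angles.

In Sec.~2 we fix the notation and inputs. In Sec.~3 we quantify naturalness and find the basis of least tuning. In Sec.~4 we express the result as conditions on the CKM matrix, apply it to the observed quarks and treat the exceptional patterns. Sec.~5 concerns evolution to the GUT scale, and Sec.~6 contains our conclusions. Some proofs are placed in two appendices.

\section{Quark Masses and CKM Matrix: Notation and Inputs}

\subsection{Notation}

Let there be $N$ generations with masses $0<u_1\le\dots\le u_N$ and $0<d_1\le\dots\le d_N$. Define
\begin{align}
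A&=(M_uM_u^\dagger)^{1/2}=U\diag(u)\,U^\dagger ,\nonumber\\
B&=(M_dM_d^\dagger)^{1/2}=D\diag(d)\,D^\dagger ,\qquad V=U^\dagger D .
\end{align}
Hermitian mass matrices differ from $A$ and $B$ only in the signs of their eigenvalues. A change of weak basis acts as $A\to W^\dagger AW$, $B\to W^\dagger BW$, with $W$ unitary.

We write $[k]=\{1,\dots,k\}$ and $u_I=\prod_{i\in I}u_i$. The submatrix of $X$ with rows $I$ and columns $J$ is $X_{IJ}$, and $X_I=X_{II}$. The $j$-th elementary symmetric function of the eigenvalues of $X$ is $\sigma_j(X)$. Order-of-magnitude statements refer to a sequence of data at fixed $N$. Thus $x\lesssim y$ means that $x/y$ is bounded along the sequence, and $x\sim y$ means that both $x/y$ and $y/x$ are.

\subsection{Data}

For illustration we use the central values of the running masses at $M_Z$~\cite{HZ},
\begin{align}
(m_u,m_c,m_t)&=(1.23,\ 620,\ 168260)\ \text{MeV},\nonumber\\
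(m_d,m_s,m_b)&=(2.67,\ 53.16,\ 2839)\ \text{MeV},
\end{align}
and of the CKM moduli~\cite{PDG},
\begin{align}
|V_{us}|&=0.2250, & |V_{cb}|&=0.0418, & |V_{ub}|&=0.00373,\nonumber\\
|V_{cd}|&=0.2249, & |V_{ts}|&=0.0411, & |V_{td}|&=0.00858 .
\end{align}
The diagonal moduli follow from unitarity.

\section{Mass Matrices of Least Fine-Tuning}

\subsection{A Two-Generation Example}

For two generations with rotation angles $\theta_u,\theta_d$,
\begin{equation}
\frac{A_{11}}{u_1}=1+p\sin^2\theta_u,\qquad
\frac{B_{11}}{d_1}=1+q\sin^2\theta_d ,
\end{equation}
where $p=u_2/u_1-1$ and $q=d_2/d_1-1$. At small angle, the first ratio is the factor by which the two terms of $\det A=A_{11}A_{22}-|A_{12}|^2$ must cancel. This is the cancellation that Ref.~\cite{PW} forbids.

Let $\tau$ be the minimum over bases of the product of the two ratios. The Cabibbo angle obeys $\sin\theta_C\le|\sin\theta_u|+|\sin\theta_d|$, so the Cauchy--Schwarz inequality gives a lower bound. Making one matrix diagonal gives an upper bound:
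\begin{equation}
1+\frac{pq}{p+q}\sin^2\theta_C\ \le\ \tau\ \le\ 1+\min(p,q)\sin^2\theta_C .
\end{equation}
It is therefore optimal, within a factor of two, to diagonalize the more hierarchical matrix.

This recipe fails for three generations. With $R_{ij}$ a rotation in the $ij$ plane and $\epsilon\to0$, take
\begin{equation}
u=(\epsilon^6,\epsilon^4,1),\qquad d=(\epsilon^6,\epsilon^2,1),\qquad
V=R_{12}(\epsilon)R_{23}(\epsilon). \label{example}
\end{equation}
If either matrix is diagonal, the other needs a cancellation of one part in $\epsilon^{-2}$. No cancellation is needed for $U=R_{12}(-\epsilon)$, $D=R_{23}(\epsilon)$. In general the mixing must be shared between the sectors, and we need a rule for sharing it.

\subsection{Extension to $N$ Generations}

The ratio $A_{11}/u_1$ generalizes to
\begin{equation}
f_k(A)=\frac{\det A_{[k]}}{u_{[k]}}
=\sum_{|J|=k}|\det U_{[k]J}|^2\,\frac{u_J}{u_{[k]}}\ \ge 1 ,
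\end{equation}
where we used the Cauchy--Binet formula and set $f_0=f_N=1$. Thus $f_k$ compares the determinant of the light $k\times k$ block with the product of the $k$ lightest masses. For $1\le k\le N-1$ define
\begin{equation}
T_k=f_k(A)f_k(B),\qquad \tau_k=\min_{\rm bases}T_k,\qquad
T_*=\min_{\rm bases}\max_kT_k .
\end{equation}
We call a basis \emph{natural} if all $T_k\lesssim1$. The following facts, proved in Appendix~A, connect this definition with the usual ones.

\begin{proposition}
Let $f_k=f_k(A)$, and let $M$ be Hermitian with $M^2=A^2$.

(a) One has $A_{ii}\le f_iu_i$ and $(A^{-1})_{ii}\le f_{i-1}/u_i$. Consequently
\begin{equation}
|M_{ij}|^2\le f_if_j\,u_iu_j,\qquad
|U_{ij}|^2\le\min\Big\{f_i\frac{u_i}{u_j},\ f_{i-1}\frac{u_j}{u_i}\Big\}. \label{entries}
\end{equation}

(b) Let $S=\big(\sum_i\sqrt{f_{i-1}f_i}\big)^2$ and $\epsilon S<1$. A Hermitian perturbation with $|\delta M_{ij}|\le\epsilon|M_{ij}|$ changes each eigenvalue by a relative amount at most $\epsilon S$.

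(c) Conversely, let $s=\sum_i\partial\ln\det A/\partial\ln A_{ii}$. If the generations are ordered so that $A_{11}\le\dots\le A_{NN}$, then $f_k\le s^k$.
\end{proposition}

The derivatives in (c) are Barbieri--Giudice sensitivities~\cite{BG}. A natural basis is therefore one in which the masses are untuned \emph{for every choice of their signs}, with the generations ordered alike in both sectors. For hierarchical masses and $V\to1$ the common ordering is automatic, because Eq.~(\ref{entries}) forces $U$ and $D$ to approach permutation matrices, up to phases.

\subsection{The Optimal Weak Basis}

Minimizing $T_k$ is a nonconvex problem on the unitary group. Its solution is controlled by the geometric mean~\cite{PWor,Ando},
\begin{equation}
C=A\#B=A^{1/2}\big(A^{-1/2}BA^{-1/2}\big)^{1/2}A^{1/2}=A\,(A^{-1}B)^{1/2}.
\end{equation}
Let $c_1\le\dots\le c_N$ be its eigenvalues, and form the weak-basis invariants
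\begin{equation}
\Gamma_k=\frac{(c_1\cdots c_k)^2}{u_1\cdots u_k\;d_1\cdots d_k}\,.
\end{equation}

To construct the basis, solve $Bx_i=\ell_iAx_i$. Two positive matrices can be diagonalized together by a congruence, so the matrix $X=(x_1,\dots,x_N)$ can be chosen and normalized to satisfy
\begin{equation}
X^\dagger AX=L^{-1/2},\qquad X^\dagger BX=L^{1/2},\qquad L=\diag(\ell_i). \label{pencil}
\end{equation}
Now orthonormalize the $x_i$. At each step, take the vector with the longest component orthogonal to those already taken. This is the column pivoting of Ref.~\cite{Pivot}, and we call the result the \emph{pivoted basis}.

\begin{theorem}
For all masses, all unitary $V$ and all $k$,
\begin{equation}
\Gamma_k\ \le\ \tau_k\ \le\ \binom Nk^2\,\Gamma_k . \label{main}
\end{equation}
In the pivoted basis, simultaneously for all $k$,
\begin{equation}
T_k\ \le\ \Big[\frac{N!}{(N-k)!}\Big]^2\,\Gamma_k . \label{simul}
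\end{equation}
\end{theorem}

\noindent\emph{Proof.}
Eq.~(\ref{pencil}) gives $A^{-1}B=XLX^{-1}$, and hence $X^\dagger CX=1$ and $C^{-1}=XX^\dagger$. The Gram matrix $G=X^\dagger X$ therefore has eigenvalues $1/c_1\ge\dots\ge1/c_N$.

The determinant $\det A_{[k]}$ depends only on the span $F$ of the first $k$ basis vectors. If the columns of $E$ are any basis of $F$, it equals
\[
\det(A|F)\equiv\det(E^\dagger AE)/\det(E^\dagger E).
\]
Write $E=XY$, and let $y_I$ be the $k\times k$ minors of $Y$. By the Cauchy--Binet formula, the values of $\det(A|F)$, $\det(C|F)$ and $\det(B|F)$ are
\begin{equation}
\frac{\sum_I|y_I|^2\,\ell_I^{\,t}}{\det(Y^\dagger GY)}\qquad\text{for } t=-\tfrac12,\ 0,\ \tfrac12 . \label{three}
\end{equation}
The Cauchy--Schwarz inequality and eigenvalue interlacing then give
\[
\det(A|F)\det(B|F)\ge\det(C|F)^2\ge c_{[k]}^2 .
\]
This is the lower bound. (Its first step is also a case of Ando's inequality for the geometric mean~\cite{Ando}.)

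Now let $F$ be spanned by the $x_i$ with $i\in I$. The sum in Eq.~(\ref{three}) has a single term, so
\begin{equation}
T_k=\frac{\Gamma_k}{(c_{[k]}\det G_I)^2},\qquad
\frac{f_k(B)}{f_k(A)}=\frac{\ell_I\,u_{[k]}}{d_{[k]}} . \label{coord}
\end{equation}
Since $\sum_{|I|=k}\det G_I=\sigma_k(G)\ge1/c_{[k]}$, some $I$ has $c_{[k]}\det G_I\ge\binom Nk^{-1}$. This proves Eq.~(\ref{main}).

Finally, consider step $j$ of the pivoting. Let $\Pi$ be the projector onto the orthogonal complement of the $j-1$ vectors already taken. The squared lengths $\|\Pi x_i\|^2$ of the remaining $N-j+1$ vectors add up to $\tr(\Pi C^{-1}\Pi)$. By the min-max principle this is at least $1/c_j$. The chosen vector thus has squared length at least $1/[(N-j+1)c_j]$. The product of the first $k$ such squared lengths is $\det G_I$, and Eq.~(\ref{simul}) follows from Eq.~(\ref{coord}). \hfill$\square$

\medskip
We add three remarks.

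(1) The theorem gives $\max_k\Gamma_k\le T_*\le(N!)^2\max_k\Gamma_k$. The least tuning is thus determined up to a constant factor, however large it is and however steep the hierarchies are.

(2) The lower bound in Eq.~(\ref{main}) is attained at $V=1$. The upper constant cannot be reduced for $k=1$ or $k=N-1$, as shown in Appendix~A. For three generations, all constants in Eq.~(\ref{main}) are therefore optimal.

(3) One natural basis determines all the others. If $W$ takes a natural basis to a new basis, the new one is natural if and only if
\begin{equation}
|W_{ij}|^2,\ |W_{ji}|^2\ \lesssim\ \min\Big\{\frac{u_i}{u_j},\frac{d_i}{d_j}\Big\}\qquad(i<j). \label{allbases}
\end{equation}
This too is proved in Appendix~A.

\section{Naturalness Conditions on the CKM Matrix}

\subsection{A Basis-Independent Criterion}

The $\Gamma_k$ involve a matrix square root. Whether they are bounded can nevertheless be decided from rational functions of the data. Put $r_i=d_i/u_i$ and
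\begin{equation}
K_j=\frac{\sigma_j(A^{-1}B)}{\sum_{|I|=j}r_I}
=\frac{\sum_{|I|=|J|=j}|\det V_{IJ}|^2\,d_J/u_I}{\sum_{|I|=j}d_I/u_I}\,. \label{K}
\end{equation}
The second form is again the Cauchy--Binet formula.

\begin{theorem}
For all $1\le j,k\le N-1$,
\begin{equation}
\Gamma_k\le\prod_{n=1}^{N-1}\binom Nn K_n,\qquad
K_j\le\prod_{n=1}^{N-1}\Big[\frac{N!}{(N-n)!}\Big]^2\Gamma_n . \label{equiv}
\end{equation}
Hence a natural basis exists if and only if all square minors of $V$ satisfy
\begin{equation}
|\det V_{IJ}|^2\ \lesssim\ \frac{u_I}{d_J}\ \max_{|S|=|I|}\frac{d_S}{u_S}\,. \label{criterion}
\end{equation}
\end{theorem}

\noindent\emph{Proof.}
We use two facts. The first is the multiplicative Lidskii inequality~\cite{Bhatia,LM}. Let $P,Q>0$ have increasingly ordered eigenvalues $p_i,q_i$. Then, for any index set $S$, the ratio $q_S/p_S$ is at most the product of the $|S|$ largest eigenvalues of $P^{-1}Q$.

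The second is summation by parts. If real numbers $w_i$ add up to zero and have partial sums $\Sigma_n$ in some ordering, then every subset $S$ obeys
\begin{equation}
\Big|\sum_{i\in S}w_i\Big|\le\sum_{n=1}^{N-1}|\Sigma_n| . \label{abel}
\end{equation}
Indeed, the sum over $S$ is a combination of the $\Sigma_n$ with coefficients $0,\pm1$.

Order the indices by decreasing $r_i$, and let $S_n$ contain the first $n$. Let $\Lambda_n$ be the product of the $n$ largest $\ell_i$. Both $A^{-1}C$ and $C^{-1}B$ have eigenvalues $\ell_i^{1/2}$, so the Lidskii inequality gives
\[
\xi\equiv c_{S_n}/u_{S_n}\le\Lambda_n^{1/2},\qquad
\zeta\equiv d_{S_n}/c_{S_n}\le\Lambda_n^{1/2}.
\]
Since $\xi\zeta=r_{S_n}$, both $\xi/\zeta$ and $\zeta/\xi$ are at most
\[
\Lambda_n/r_{S_n}\le\binom NnK_n .
\]
Now $\ln(\xi/\zeta)$ is the $n$-th partial sum of $w_i=\ln(c_i^2/u_id_i)$. These numbers add up to zero because $(\det C)^2=\det A\det B$. Eq.~(\ref{abel}) with $S=[k]$ gives the first inequality.

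For the second, use the pivoted basis, and label the $\ell_i$ in the order in which their vectors were taken. By Eq.~(\ref{coord}), the partial sums of $w_i=\ln(\ell_i/r_i)$ are $\ln[f_n(B)/f_n(A)]$. Their moduli are at most $\ln T_n$, since both factors are at least one, and the full sum vanishes. Eq.~(\ref{abel}) gives $\ell_S\le r_S\prod_nT_n$ for every $S$. Summing over $|S|=j$ and using Eq.~(\ref{simul}) proves the second inequality.

By Theorem~1, $T_*\lesssim1$ is now equivalent to $K_j\lesssim1$ for all $j$. All terms in Eq.~(\ref{K}) are nonnegative, so this is Eq.~(\ref{criterion}). \hfill$\square$

\medskip
Some consequences deserve mention.

(1) For three generations, the $2\times2$ minors of $V$ have the same moduli as the complementary elements. The criterion becomes
\begin{equation}
|V_{ij}|^2\ \lesssim\ \min\Big\{\frac{u_i}{d_j}\max_k\frac{d_k}{u_k},\ \
\frac{d_j}{u_i}\max_k\frac{u_k}{d_k}\Big\}. \label{crit3}
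\end{equation}

(2) This differs from the familiar expectation that mixings are bounded by square roots of mass ratios within one sector. The natural example of Eq.~(\ref{example}) has $|V_{13}|\sim\epsilon^2$, although $\sqrt{u_1/u_3}=\sqrt{d_1/d_3}=\epsilon^3$. Reversing the two rotations gives $|V_{31}|\sim\epsilon^2$, which violates Eq.~(\ref{crit3}). No natural basis exists in that case.

(3) For $N\ge4$ the minors carry new information. Take $u\sim(\eta^2,\eta^2,1,1)$ and $d\sim(\epsilon^2\eta^2,\epsilon^2,1,1)$, with $\eta\ll\epsilon\ll1$. The choice $U=R_{12}(\pi/4)$, $D=R_{23}(\epsilon)R_{34}(\pi/4)$ is natural, and all four elements of the upper right $2\times2$ block of $V$ are of order $\epsilon$. Yet Eq.~(\ref{criterion}) requires the determinant of this block to be $\lesssim\epsilon\eta$, far below its separate terms.

(4) Exact equality in the Lidskii inequalities is known to imply that the two matrices commute~\cite{MRS}. Theorems~1 and~2 give a counterpart for equality up to bounded factors, with constants independent of the spectra.

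\subsection{The Observed Quarks}

The data of Sec.~2 give $(r_1,r_2,r_3)=(2.17,\,0.086,\,0.017)$. For this ordering, Eq.~(\ref{crit3}) includes the requirement that the four quantities
\[
|V_{us}|^2\frac{m_s}{m_d},\qquad |V_{ub}|^2\frac{m_b}{m_d},\qquad
|V_{ts}|^2\frac{m_b}{m_s},\qquad |V_{td}|^2\frac{m_b}{m_d}
\]
be at most of order one. Their values are $1.01$, $0.015$, $0.090$ and $0.078$. Only the Cabibbo angle reaches its bound. The relation $|V_{us}|\simeq\sqrt{m_d/m_s}$~\cite{GST} thus places the data at the edge of the natural region.

The minima $\tau_1$ and $\tau_2$ can be located closely. Put $P=A/u_1-1$ and $Q=B/d_1-1$. These are positive semidefinite, with eigenvalues $(0,p_2,p_3)$ and $(0,q_2,q_3)$. In any basis,
\begin{equation}
T_1=(1+P_{11})(1+Q_{11})\ge1+\lambda_{\min}(P+Q)\ge1+\frac{\det(P+Q)}{\sigma_2(P+Q)} , \label{lower}
\end{equation}
where
\begin{align*}
\det(P+Q)&=p_2p_3\sum_{j\ge2}|V_{1j}|^2q_j+q_2q_3\sum_{i\ge2}|V_{i1}|^2p_i ,\\
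\sigma_2(P+Q)&=p_2p_3+q_2q_3+\sum_{i,j\ge2}p_iq_j\big(1-|V_{ij}|^2\big).
\end{align*}
Since $f_2(A)=u_3(A^{-1})_{33}$, the same bound holds for $T_2$ with $P=u_3A^{-1}-1$, $Q=d_3B^{-1}-1$ and the indices $1$ and $3$ interchanged. Upper bounds come from the basis in which $M_u$ is diagonal. Table~1 lists the results.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $\det(P+Q)$ & $\sigma_2(P+Q)$ & lower bound on $T_k$ & $T_k$ for diagonal $M_u$\\
\hline
1 & $6.76\times10^7$ & $7.22\times10^7$ & 1.94 & 1.97\\
2 & $6.30\times10^6$ & $5.15\times10^7$ & 1.12 & 1.17\\
\hline
\end{tabular}
\caption{Bounds on the least tuning for the central values of Sec.~2.}
\end{table}

No weak basis improves on the up-diagonal one by more than about $2\%$ in $T_1$ or $4\%$ in $T_2$. By Eq.~(\ref{allbases}), the natural bases are those whose up-quark angles $\theta_{12}^u$, $\theta_{23}^u$, $\theta_{13}^u$ are at most of order
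\[
\sqrt{m_u/m_c}=0.045,\qquad\sqrt{m_c/m_t}=0.061,\qquad\sqrt{m_u/m_t}=0.0027 .
\]
With $\lambda=0.22$ these are about $\lambda^2,\lambda^2,\lambda^4$. The conditions of Peccei and Wang are recovered as this special case.

\subsection{Exceptional Patterns}

One may ask only that the masses be untuned for \emph{some} choice of signs. Marzocca and Romanino~\cite{MR} showed that a $3\times3$ matrix with $m_1\ll m_2\ll m_3$ has stable eigenvalues if and only if
\begin{equation}
|M_{ih}M_{jk}|\lesssim m_2m_3\quad(i\ne j,\ h\ne k),\qquad
|M_{1i}M_{2j}M_{3k}|\lesssim m_1m_2m_3 , \label{stable}
\end{equation}
where $ijk$ in the second condition is any permutation of $123$. We call such a matrix \emph{stable}.

Without Hermiticity this does not constrain $V$, since $M_u=\diag(u)$ and $M_d=V\diag(d)$ are always stable. Natural Hermitian matrices are stable by Eq.~(\ref{entries}). However, Ref.~\cite{MR} also found stable matrices with $|M_{13}M_{31}|\gg m_1m_3$, which lie outside the class of Ref.~\cite{PW}. We now determine which further masses and mixings a Hermitian pair can reach in this way.

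Define $\theta=\sqrt{1-|V_{ud}|^2}$ and
\[
\alpha_u=\sqrt{u_1/u_2},\qquad\beta_u=\sqrt{u_2/u_3},\qquad\kappa_u=\theta^2/\alpha_u^2 ,
\]
with the same definitions in the down sector.

\begin{theorem}
Let $N=3$, and let $\alpha_{u,d}$, $\beta_{u,d}$ and the off-diagonal elements of $V$ tend to zero.

(i) Suppose that $T_*\to\infty$, but that stable Hermitian $M_u$ and $M_d$ exist in a common basis. Then $\kappa_u,\kappa_d\to\infty$, and along a subsequence either
\begin{equation}
\Big|\frac{V_{ub}}{V_{us}}\Big|\lesssim\beta_d+\frac{\beta_u}{\kappa_u},\qquad
\bigg|\,\Big|\frac{V_{td}}{V_{cd}}\Big|-\beta_u\bigg|\lesssim\frac{\beta_d}{\sqrt{\kappa_d}}+\frac{\beta_u}{\kappa_u}, \label{exc}
\end{equation}
or the same holds with $u\leftrightarrow d$ and $V\to V^\dagger$.

(ii) If $\kappa_u,\kappa_d\to\infty$ and Eq.~(\ref{exc}) holds, a stable Hermitian pair exists, with charm and top eigenvalues of opposite sign.
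\end{theorem}

The proof is in Appendix~B. Together with Eq.~(\ref{crit3}), this settles the existence of stable Hermitian pairs for three hierarchical generations with small mixing. The exceptional patterns allow a Cabibbo angle much larger than both $\sqrt{m_u/m_c}$ and $\sqrt{m_d/m_s}$. When $\beta_d\ll\beta_u\sqrt{\kappa_d}$, Eq.~(\ref{exc}) imposes the sum rule $|V_{td}/V_{cd}|\simeq\sqrt{m_c/m_t}$ in return. The observed quarks do not need these patterns.

\section{RG Evolution and Loss of Hermiticity}

Naturalness is meant to be imposed at the GUT scale. Ref.~\cite{PW} examined its persistence at one loop in the MSSM with small $\tan\beta$, and noted that the evolution spoils Hermiticity. Our $T_k$ depend only on $A$ and $B$, so they remain defined. They refer to the Hermitian matrices obtained by rotating the right-handed fields. Their behavior follows from a general bound.

\begin{proposition}
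Let $M_u'=ZM_uR_u$ and $M_d'=ZM_dR_d$, where $Z,R_u,R_d$ have condition numbers $z,\rho_u,\rho_d$. For every weak basis of the original pair there is a weak basis of the new pair with
\begin{equation}
T_k'\le(z^4\rho_u\rho_d)^k\,T_k\qquad\text{for all }k . \label{RGbound}
\end{equation}
\end{proposition}

\noindent\emph{Proof.}
The $f_k$ are unchanged by rescaling. We may therefore take the smallest singular values of $Z,R_u,R_d$ to be one, so that $u_i'\ge u_i$. The geometric mean is monotone in both arguments and covariant under congruence~\cite{Ando}. Since $ZZ^\dagger\ge1$ and $A'^2\le\rho_u^2ZA^2Z^\dagger$,
\[
ZAZ^\dagger=(ZZ^\dagger)\#(ZA^2Z^\dagger)\ \ge\ 1\#(A'^2/\rho_u^2)=A'/\rho_u .
\]
Let $E$ contain the first $k$ vectors of the original basis, and put $E'=(Z^\dagger)^{-1}E$. Then $E'^\dagger A'E'\le\rho_uE^\dagger AE$ and $E'^\dagger E'\ge z^{-2}$. Hence $f_k(A')\le(\rho_uz^2)^kf_k(A)$ on the span of $E'$. These spans are nested as $k$ varies, so they define a basis. The same spans serve for $B'$. \hfill$\square$

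\medskip
The inverse transformation has the same condition numbers, so the bound works in both directions. It applies directly to noncanonical kinetic terms.

It also applies to the RG evolution at any fixed loop order, in the Standard Model or in the MSSM with any $\tan\beta$. In a mass-independent scheme, flavor covariance gives
\[
\dot Y_u={\cal P}_uY_u,\qquad\dot Y_d={\cal P}_dY_d ,
\]
where ${\cal P}_{u,d}$ are polynomials in $H_u=Y_uY_u^\dagger$ and $H_d=Y_dY_d^\dagger$ with flavor-singlet coefficients. Let $\gamma$ be the sum of the terms of ${\cal P}_u$ that begin with $H_d$ and the terms of ${\cal P}_d$ that begin with $H_u$. Every nonconstant term of ${\cal P}_u-\gamma$ then begins with $H_u$. It can be moved to the right of $Y_u$ by the identity $H_uwY_u=Y_u(Y_u^\dagger wY_u)$. The same holds in the down sector. Apart from overall rescalings,
\begin{equation}
\dot Y_u=\gamma Y_u+Y_u\gamma_u,\qquad\dot Y_d=\gamma Y_d+Y_d\gamma_d ,
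\end{equation}
with $\gamma,\gamma_u,\gamma_d$ polynomial in the couplings.

The solution has the form assumed in Proposition~2, with $\dot Z=\gamma Z$ and $\dot R_q=R_q\gamma_q$. Therefore
\[
\ln z\le2\int\|\gamma\|\,dt,\qquad\ln\rho_q\le2\int\|\gamma_q\|\,dt .
\]
No inverse mass ratio appears in these bounds. As long as the couplings remain bounded over the range of running, a natural basis exists at the GUT scale if and only if Eq.~(\ref{criterion}) holds at the weak scale.

\section{Conclusions}

Whether natural Hermitian mass matrices exist is a property of the masses and mixings alone, and it is decided by Eq.~(\ref{criterion}). The least tuning is given, up to constants depending only on $N$, by the spectrum of $A\#B$. The pivoted basis attains it, and Eq.~(\ref{allbases}) then supplies every other natural basis. For the observed quarks the least tuning factor is close to two, and it comes almost entirely from the Cabibbo angle.

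These results delimit the space in which natural patterns can be sought; they do not select a pattern within it. They also concern the stability of the masses, and not that of the mixing angles. The exceptional patterns with special signs have been classified only for three generations, and their extension to larger $N$ remains open.

\appendix
\section{Properties of the Tuning Factors}

\emph{Proof of Proposition 1.} The arguments for (b) and (c) follow relative perturbation theory~\cite{DV,VS}.

(a) By interlacing, the ordered eigenvalues of $A_{[i]}$ are at least $u_1,\dots,u_i$. Their product is $f_iu_{[i]}$, so the largest is at most $f_iu_i$. This bounds $A_{ii}$.

By Jacobi's identity, the block of $A^{-1}$ with indices $i,\dots,N$ has determinant
\[
\det A_{[i-1]}/\det A=f_{i-1}/(u_i\cdots u_N).
\]
Its ordered eigenvalues are at least $1/u_N,\dots,1/u_i$, so the largest is at most $f_{i-1}/u_i$. This bounds $(A^{-1})_{ii}$. Eq.~(\ref{entries}) follows from $(A^{\pm1})_{ii}=\sum_j|U_{ij}|^2u_j^{\pm1}$ and $|M_{ij}|^2\le A_{ii}A_{jj}$.

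(b) Any vector $x$ obeys $|x_i|^2\le(A^{-1})_{ii}\,x^\dagger Ax$. Hence
\[
|x^\dagger\delta M\,x|\le\epsilon\Big(\sum_i|x_i|\sqrt{A_{ii}}\Big)^2\le\epsilon S\,x^\dagger Ax .
\]
So $M+\delta M$ lies between $M-\epsilon SA$ and $M+\epsilon SA$. If $M$ has eigenvalues $\mu_l$, these two matrices have eigenvalues $\mu_l\mp\epsilon S|\mu_l|$, in the same order. The min-max principle completes the argument.

(c) Let $\Delta$ be the diagonal part of $A$. Then
\[
s=\sum_iA_{ii}(A^{-1})_{ii}=\tr(\Delta^{1/2}A^{-1}\Delta^{1/2}),
\]
so $A\ge\Delta/s$ and $u_i\ge A_{ii}/s$. Hadamard's inequality gives $f_k\le\prod_{i\le k}A_{ii}/u_i\le s^k$.

\medskip
\noindent\emph{Proof of Eq.~(\ref{allbases}).} Let $e_i$ and $e_j'$ be two natural bases, with $W_{ij}=e_i^\dagger e_j'$. By the Cauchy--Schwarz inequality and part (a),
\[
|W_{ij}|^2\le(e_i^\dagger Ae_i)(e_j'^\dagger A^{-1}e_j')\lesssim u_i/u_j .
\]
The same holds with $A$ and $A^{-1}$ interchanged, and for $B$. Conversely, Eq.~(\ref{allbases}) gives
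\[
(e_j'^\dagger Ae_j')^{1/2}\le\sum_i|W_{ij}|A_{ii}^{1/2}\lesssim u_j^{1/2},
\]
and likewise for $B$. Hadamard's inequality then bounds all the new $f_k$.

\medskip
\noindent\emph{Optimality of the constant in Eq.~(\ref{main}).} Take $G_{ij}=1/N+\eta\,\delta_{ij}$ with $\eta>0$, and define $A,B$ by Eq.~(\ref{pencil}) with $X=G^{1/2}$. Then $1/c_1=1+\eta$, and Eq.~(\ref{three}) gives
\[
\frac{\tau_1}{\Gamma_1}=(1+\eta)^2\min_{\|y\|=1}
\frac{\sum_{i,j}|y_i|^2|y_j|^2\sqrt{\ell_i/\ell_j}}{(y^\dagger Gy)^2}\,.
\]
Let all ratios $\ell_{i+1}/\ell_i$ tend to infinity. The numerator stays bounded only if $y$ approaches a coordinate vector, up to a phase. Hence $\tau_1/\Gamma_1\to(1+\eta)^2/(1/N+\eta)^2$, which tends to $N^2$ as $\eta\to0$. Inverting $A$ and $B$ and reversing the basis interchanges $k$ and $N-k$ in both $T_k$ and $\Gamma_k$. This covers $k=N-1$.

\section{Derivation of the Exceptional Patterns}

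\subsection{One Matrix}

Let $M=U\diag(\mu_l)U^\dagger$ with $m_l=|\mu_l|$. Suppose that $\alpha=\sqrt{m_1/m_2}$ and $\beta=\sqrt{m_2/m_3}$ tend to zero. The condition $f_2\lesssim1$ is equivalent to
\begin{equation}
|U_{31}|\lesssim\alpha\beta,\qquad|U_{32}|\lesssim\beta . \label{B1}
\end{equation}
Each element of a unitary matrix has the modulus of its cofactor. Under Eq.~(\ref{B1}), therefore,
\begin{align}
|U_{13}|&=|U_{21}U_{32}-U_{22}U_{31}|\lesssim\beta\,(|U_{21}|+\alpha),\nonumber\\
|U_{12}|&=|U_{21}U_{33}-U_{23}U_{31}|\lesssim|U_{21}|+\alpha , \label{B2}
\end{align}
and hence
\begin{equation}
f_1\lesssim1+|U_{21}|^2/\alpha^2 . \label{B3}
\end{equation}
Evaluating $\tr M-M_{33}$ under the same condition gives
\begin{equation}
M_{11}+M_{22}=\mu_2|U_{33}|^2+\mu_3|U_{32}|^2+O(m_1). \label{B4}
\end{equation}

\medskip
\noindent\emph{Necessary conditions.} Suppose that $M$ is stable. Label the basis so that $|U_{33}|$ is the largest $|U_{i3}|$, and so that $t\equiv|U_{21}|\le|U_{11}|$.

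We have $M_{ij}=\mu_3U_{i3}U_{j3}^*+O(m_2)$. The condition $|M_{ii}M_{33}|\lesssim m_2m_3$ thus gives $|U_{i3}|\lesssim\beta$ for $i=1,2$. Hence $|U_{33}|\to1$ and $|U_{32}|\lesssim\beta$. The cubic conditions in Eq.~(\ref{stable}) imply
\begin{equation}
|M_{ij}(M^{-1})_{ji}|\lesssim1\qquad\text{for all }i,j . \label{B5}
\end{equation}
For $i=j=3$ this says $\big|\sum_l|U_{3l}|^2/\mu_l\big|\lesssim1/m_3$. The terms with $l=2,3$ already obey this bound, so the remaining term does too. Thus every stable matrix satisfies Eq.~(\ref{B1}).

Suppose in addition that $\kappa=t^2/\alpha^2\to\infty$. For $i,j\le2$, the first term dominates in
\[
(M^{-1})_{ij}=U_{i1}U_{j1}^*/\mu_1+O(1/m_2).
\]
Eq.~(\ref{B5}) then yields
\begin{equation}
|M_{11}|\lesssim m_1,\qquad|M_{12}|\lesssim m_1/t,\qquad|M_{22}|\lesssim m_1/t^2=m_2/\kappa . \label{B6}
\end{equation}
By Eq.~(\ref{B4}), $\mu_2|U_{33}|^2+\mu_3|U_{32}|^2=O(m_2/\kappa)$, so $|U_{32}|\sim\beta$. It follows that $|U_{23}|=|U_{11}U_{32}-U_{12}U_{31}|\sim\beta$, and hence $|M_{23}|\sim\sqrt{m_2m_3}$. The eigenvector equation
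\begin{equation}
M_{21}U_{11}+M_{22}U_{21}+M_{23}U_{31}=\mu_1U_{21} \label{B7}
\end{equation}
now gives $|M_{23}U_{31}|\lesssim m_1/t$. Altogether,
\begin{equation}
\mu_2\mu_3<0,\qquad
\Big|\frac{U_{31}}{U_{33}}\Big|\lesssim\frac{\alpha\beta}{\sqrt\kappa},\qquad
\Big|\frac{U_{32}}{U_{33}}\Big|=\beta\,\big[1+O(1/\kappa)\big]. \label{B8}
\end{equation}

\medskip
\noindent\emph{Sufficient conditions.} Let $t\to0$ with $\kappa=t^2/\alpha^2\to\infty$. Assume Eq.~(\ref{B8}) and $|U_{21}|\lesssim t$. Eqs.~(\ref{B2}) and (\ref{B4}) give
\[
|M_{13}|\lesssim t\sqrt{m_2m_3},\qquad|M_{23}|\lesssim\sqrt{m_2m_3},\qquad
|M_{11}+M_{22}|\lesssim m_1/t^2 .
\]
Eq.~(\ref{B7}) gives $|M_{12}|\lesssim m_1/t+t|M_{22}|$. The first row of the same eigenvector equation gives
\[
|M_{11}|\lesssim m_1+t|M_{12}|\lesssim m_1+t^2|M_{22}| .
\]
Since $t\to0$, these estimates imply Eq.~(\ref{B6}). Multiplying the bounds on the elements verifies each condition in Eq.~(\ref{stable}), so $M$ is stable.

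\subsection{Two Matrices}

Suppose that both matrices are stable. Since $|V_{tb}|\to1$, the same basis vector $e_3$ is the heavy one in both sectors. Expand it in the two sets of mass eigenvectors:
\[
e_3\ \propto\ z|u\rangle+x|c\rangle+|t\rangle\ \propto\ v|d\rangle+y|s\rangle+|b\rangle .
\]
Eq.~(\ref{B1}) holds in both sectors. Thus $|u\rangle$ and $|d\rangle$ lie within angles $o(\alpha_u)$ and $o(\alpha_d)$ of the plane orthogonal to $e_3$. The angle $\varphi$ between their projections on this plane obeys
\[
\sin\varphi=\theta+o(\alpha_u+\alpha_d).
\]

Suppose that $\theta\lesssim\alpha_u+\alpha_d$ along a subsequence. Choose a new $e_1$ along the projection belonging to the sector with the smaller $\alpha$. By Eq.~(\ref{B3}) the new basis is natural, contrary to $T_*\to\infty$. Hence $\kappa_u,\kappa_d\to\infty$.

In the original basis, the two projections cannot both lie within $o(\theta)$ of coordinate axes, because $\varphi\simeq\theta\to0$. Along a subsequence one sector therefore has $t\gtrsim\theta$. By symmetry we take it to be the up sector. Put $\delta=\beta_u/\kappa_u$ and $\delta'=\beta_d/\sqrt{\kappa_d}$. Eq.~(\ref{B8}) for $M_u$ and Eq.~(\ref{B1}) for $M_d$ give
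\begin{equation}
|z|\lesssim\theta\delta,\qquad\big||x|-\beta_u\big|\lesssim\delta,\qquad
|v|\lesssim\theta\delta',\qquad|y|\lesssim\beta_d . \label{B9}
\end{equation}

Conversely, let $\kappa_u,\kappa_d\to\infty$ and let $e_3$ be any unit vector obeying Eq.~(\ref{B9}). Take $e_1$ along the projection of $|d\rangle$, and give the charm and top eigenvalues opposite signs. Then $M_d$ is natural by Eq.~(\ref{B3}), and $M_u$ is stable by the sufficient conditions with $t=\theta$. It remains to show that such a vector exists exactly when Eq.~(\ref{exc}) holds.

The two expansions are related by $V(v,y,1)^T=w\,(z,x,1)^T$, with $|w|\to1$. The first rows of this relation and of its inverse read
\begin{equation}
V_{us}\,y+V_{ub}=wz-V_{ud}\,v,\qquad
V_{cd}^*\,x+V_{td}^*=v/w-V_{ud}^*\,z . \label{B10}
\end{equation}
Either Eq.~(\ref{B9}) or Eq.~(\ref{exc}) implies $|V_{ub}|,|V_{td}|=o(\theta)$, and hence $|V_{us}|\simeq|V_{cd}|\simeq\theta$. Define $y_0=-V_{ub}/V_{us}$ and $x_0=-V_{td}^*/V_{cd}^*$. Under Eq.~(\ref{B9}), Eq.~(\ref{B10}) gives
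\[
|y-y_0|,\ |x-x_0|\lesssim\delta+\delta' .
\]
Therefore $|y_0|\lesssim\beta_d+\delta$ and $\big||x_0|-\beta_u\big|\lesssim\delta+\delta'$. This is Eq.~(\ref{exc}), and part (i) is proved.

For part (ii), assume Eq.~(\ref{exc}) and choose $e_3$ as follows.
\begin{itemize}
\item If $\delta\le\delta'$, take $z=0$ and let $x$ be a point of modulus $\beta_u$ nearest to $x_0$. Eq.~(\ref{B10}) gives $|v|\lesssim\theta\delta'$ and $|y-y_0|\lesssim\delta'$.
\item If $\delta'<\delta\le\beta_d$, take $v=0$ and $y=y_0$. Then $z=0$ and $x=x_0$.
\item If $\delta>\beta_d$, take $v=y=0$. Then $|z|\lesssim\theta|y_0|\lesssim\theta\delta$ and $|x-x_0|\lesssim\delta$.
\end{itemize}
Eq.~(\ref{B9}) holds in each case. This completes the proof of Theorem~3.

\end{document}
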